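\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\frA}{{\mathfrak{A}}}
\newcommand{\frF}{{\mathfrak{F}}}
\newcommand{\per}{{\mathrm{per}}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}


\begin{document}

\title[Gap Labelling via Periodic Boundary Conditions]{Johnson--Schwartzman Gap Labelling \\ via Periodic Boundary Conditions}
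\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ergodic Jacobi matrices defined by continuous sampling functions over an invertible topological dynamical system. Damanik, Fillman, and Zhang proved that the gap labels of such a family lie in the Schwartzman group, even if the off-diagonal entries are complex or vanish. We give a short, elementary proof of their theorem. An orbit segment that nearly closes up defines a finite matrix with periodic boundary conditions. Comparison with this matrix shows that the diagonal entries of the spectral projection along the segment add up to nearly an integer. The diagonal is therefore a continuous coboundary modulo one, and the theorem follows. The proof uses no transfer matrices, dominated splittings, oscillation theory, or $K$-theory, and it also applies to block Jacobi matrices.
\end{abstract}

\maketitle

\section{Introduction}

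This paper concerns the gaps in the spectrum of a Jacobi matrix whose coefficients are generated by a dynamical system. The integrated density of states (IDS) is constant across each gap, and its value there is called the \emph{label} of the gap. The number and position of the gaps depend delicately on the coefficients. The labels are far more rigid: a \emph{gap labelling theorem} confines them to a countable group that depends on the dynamics alone.

There are two established routes to such theorems. The first, due to Bellissard and his collaborators \cite{Bel}, reads a label as the trace of a projection in a crossed product $C^*$-algebra. One must then determine the range of the trace on $K_0$. In one dimension this rests on the Pimsner--Voiculescu exact sequence \cite{PV}; see Exel \cite{Exel} for a description of the range in terms of rotation numbers. The second route, due to Johnson \cite{Johnson} and surveyed by Damanik and Fillman \cite{DFGap}, reads a label as a value of Schwartzman's asymptotic cycle \cite{Schwartzman}. Here one shows that the transfer matrix cocycle has a continuous invariant section at energies in a gap, and one uses oscillation theory to compute how fast this section turns. Recent work along these lines treats operators on strips \cite{LiWu} and on decorated graphs \cite{BandSofer}.

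Damanik, Fillman, and Zhang \cite{DFZ} carried Johnson's method over to general Jacobi matrices, whose cocycles need not be invertible. Their invariant section comes from a theorem of Alkorn and Zhang \cite{AZ}, which extends work of Marx \cite{Marx} and describes the resolvent set through dominated splittings. They remove the phases of the off-diagonal entries, interpolate the cocycle, and count sign changes of solutions. A separate count is needed when the operator breaks up into finite blocks.

Our aim is to prove their theorem, in full generality, without the machinery of either route. We never solve the eigenvalue equation. The tools are the continuous functional calculus, Birkhoff's ergodic theorem, and the Fourier series of a smooth function.

We now fix the setting for Theorem~\ref{t.main} below. Bounded sequences $a:\bbZ\to\bbC$ and $b:\bbZ\to\bbR$ determine a self-adjoint \emph{Jacobi matrix} on $\ell^2(\bbZ)$ through
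\begin{equation}\label{e.jacobi}
[Ju](n) = \overline{a(n-1)}\,u(n-1) + b(n)u(n) + a(n)u(n+1).
\end{equation}
Throughout, $T$ is a homeomorphism of a compact metric space $\Omega$, and $\mu$ is a $T$-ergodic Borel probability measure with $\supp\mu=\Omega$. For sampling functions $p\in C(\Omega,\bbC)$ and $q\in C(\Omega,\bbR)$, we write $J_\omega$ for the Jacobi matrix with coefficients
\begin{equation}\label{e.coeff}
a(n)=p(T^n\omega), \qquad b(n)=q(T^n\omega),
\end{equation}
and $J_{\omega,N}$ for its compression to $\ell^2(\{0,\dots,N-1\})$. The objects in the theorem are provided by the following standard facts; see \cite{DFGap,DFZ}.
\begin{enumerate}
\item The spectrum of $J_\omega$ is the same set $\Sigma$ for $\mu$-a.e.\ $\omega$.
\item There is a probability measure $\kappa$, the \emph{density of states measure}, such that for continuous $f$ and $\mu$-a.e.\ $\omega$,
\begin{equation}\label{e.dos}
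\int f\,d\kappa=\lim_{N\to\infty}\frac1N\tr f(J_{\omega,N}).
\end{equation}
\end{enumerate}
The IDS is the distribution function $k(E)=\kappa((-\infty,E])$. We write $\bbT=\bbR/\bbZ$ and denote the Schwartzman group, defined below, by $\frA(\Omega,T,\mu)$.

\begin{theorem}[Gap Labelling]\label{t.main}
Let $p\in C(\Omega,\bbC)$ and $q\in C(\Omega,\bbR)$ be arbitrary, and let $E\in\bbR\setminus\Sigma$. Then
\begin{equation}\label{e.main}
k(E)\in\frA(\Omega,T,\mu)\cap[0,1].
\end{equation}
Moreover, the function $g(\omega)=\langle\delta_0,\chi_{(-\infty,E]}(J_\omega)\delta_0\rangle$ is continuous, it satisfies $\int g\,d\mu=k(E)$, and there is $h\in C(\Omega,\bbT)$ such that
\begin{equation}\label{e.cob}
h(T\omega)=h(\omega)+g(\omega) \pmod 1 \qquad\text{for all }\omega\in\Omega.
\end{equation}
\end{theorem}

\begin{remark}
(a) Assertion \eqref{e.main} is \cite[Theorem~1.1]{DFZ}, with the same hypotheses. In particular, the zero set of $p$ is unrestricted. The contribution of this paper is the proof.

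(b) Several of the ideas are borrowed. Solving a cohomological equation along a dense orbit, by controlling sums over segments that nearly close up, is the method of Liv\v{s}ic \cite{Livsic}. Obtaining the solution as an invariant graph of a skew product goes back to Gottschalk and Hedlund \cite{GH}. Polynomial approximation is a classical way to show that functions of band matrices are almost local \cite{DMS}. Counting the states of periodic approximants is a familiar way to find the labels of concrete models; see, for example, \cite{MJP}. We are not aware of an earlier proof of \eqref{e.main} that combines these ideas.

(c) Equation \eqref{e.cob} is close in spirit to \cite{Exel} and to the description of gap labels by boundary quantities in \cite{KZ}. It also resembles the rule by which the boundary charge of an insulator changes when the boundary is moved \cite{PKPKLS}. We claim no priority for it as a statement.
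\end{remark}

The Schwartzman group is defined as follows \cite{Schwartzman,DFGap}. Let $X$ be the space obtained from $\Omega\times[0,1]$ by gluing $(\omega,1)$ to $(T\omega,0)$. It carries the flow $\tau$ that increases the second coordinate at unit speed, and the measure $\nu$ induced by $\mu\times\mathrm{Leb}$. For $\phi\in C(X,\bbT)$ and $x\in X$, choose a continuous lift $\widetilde\phi_x:\bbR\to\bbR$ of $t\mapsto\phi(\tau^tx)$. The limit
\begin{equation}\label{e.schwartzman}
\frF_\nu([\phi])=\lim_{t\to\infty}\frac{\widetilde\phi_x(t)}{t}
\end{equation}
exists and is constant for $\nu$-a.e.\ $x$, and it depends only on the homotopy class $[\phi]$. The numbers that arise in this way form the group $\frA(\Omega,T,\mu)$.

In examples, one can also read off the labels directly from \eqref{e.cob}. To illustrate this, we recover the labels for affine maps of tori, which are obtained in \cite{DFZ} with the help of \cite[Theorem~8.1]{DFGap}.

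\begin{coro}[Gap Labelling for Affine Torus Maps]
Suppose that $\Omega=\bbT^d$ and $T\omega=A\omega+\beta$, where $A\in\mathrm{SL}(d,\bbZ)$ and $\beta\in\bbT^d$. For each $E\in\bbR\setminus\Sigma$, there is $v\in\bbZ^d$ with $A^\top v=v$ and $k(E)\in\langle v,\beta\rangle+\bbZ$.
\end{coro}

\begin{proof}
Write $h(\omega)=\langle v,\omega\rangle+u(\omega)$ modulo one, with $v\in\bbZ^d$ and $u\in C(\bbT^d,\bbR)$. By \eqref{e.cob}, the function $g-u\circ T+u$ is a continuous real-valued lift of the map $\omega\mapsto\langle A^\top v-v,\omega\rangle+\langle v,\beta\rangle$ from $\bbT^d$ to $\bbT$. This forces $A^\top v=v$, and the lift is then a constant in $\langle v,\beta\rangle+\bbZ$. Its integral is $k(E)$.
\end{proof}

This covers quasi-periodic Jacobi matrices, the skew shift, and the cat map. The proof of Theorem~\ref{t.main} also allows matrix-valued coefficients. Let $p,q:\Omega\to\bbC^{m\times m}$ be continuous with $q=q^*$, and define $J_\omega$ on $\ell^2(\bbZ,\bbC^m)$ by \eqref{e.jacobi} and \eqref{e.coeff}, with adjoints in place of complex conjugates. Define $\Sigma$, $\kappa$, and $k$ as before, with $1/(mN)$ in place of $1/N$ in \eqref{e.dos}.

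\begin{theorem}[Gap Labelling for Block Jacobi Matrices]\label{t.block}
In this setting, $m\,k(E)\in\frA(\Omega,T,\mu)\cap[0,m]$ for every $E\in\bbR\setminus\Sigma$.
\end{theorem}

\begin{remark}
For constant invertible $p$, this is a theorem of Li and Wu \cite[Theorem~1.1]{LiWu}, who use the rotation number of a Hermitian symplectic cocycle. Here $p(\omega)$ may be singular, and its rank may vary with $\omega$.
\end{remark}

\section{Preliminaries}\label{s.prelim}

\subsection{Locality of Diagonal Matrix Elements}

For $N\ge3$, let $J^\per_{\omega,N}$ be the Hermitian matrix on $\ell^2(\bbZ/N\bbZ)$ given by \eqref{e.jacobi}, with indices read modulo $N$ and with the coefficients \eqref{e.coeff} for $0\le n<N$. In other words, we close $J_{\omega,N}$ into a ring by joining site $N-1$ to site $0$.

Fix $R>\|q\|_\infty+2\|p\|_\infty$, so that the spectra of $J_\omega$, $J_{\omega,N}$, and $J^\per_{\omega,N}$ lie in $[-R,R]$. For a continuous real function $f$, put $\|f\|=\max_{[-R,R]}|f|$ and
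\[
g_f(\omega)=\langle\delta_0,f(J_\omega)\delta_0\rangle, \qquad S_Ng_f(\omega)=\sum_{n=0}^{N-1}g_f(T^n\omega).
\]
Then $|g_f|\le\|f\|$. Since $J_{T^n\omega}$ is a translate of $J_\omega$, we also have $g_f(T^n\omega)=\langle\delta_n,f(J_\omega)\delta_n\rangle$.

Suppose that $f$ is a polynomial of degree at most $L$ and that $J$ is as in \eqref{e.jacobi}. Multiplying out the powers of $J$ expresses $\langle\delta_n,f(J)\delta_n\rangle$ as a sum over walks from $n$ to $n$ with at most $L$ steps, each of size $0$ or $\pm1$. Hence
\begin{equation}\label{e.local}
\langle\delta_n,f(J)\delta_n\rangle=\Phi_f\Big(\big(a(n+i),b(n+i)\big)_{|i|\le L}\Big),
\end{equation}
where the continuous function $\Phi_f$ does not depend on $J$ or $n$. The same formula, with the same $\Phi_f$, holds at every site of a ring of length $N>2L$, because the walks are too short to go around it. It also holds for $J_{\omega,N}$ at the sites $L\le n<N-L$.

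Thus, if $M$ is $J_{\omega,N}$ or $J^\per_{\omega,N}$, then
\begin{equation}\label{e.bulk}
\langle\delta_n,f(M)\delta_n\rangle=g_f(T^n\omega) \qquad\text{for } L\le n<N-L.
\end{equation}
There are at most $2L$ other sites in $\{0,\dots,N-1\}$, and at each of them the two sides differ by at most $2\|f\|$. So, for all $\omega$ and all $N\ge3$,
\begin{equation}\label{e.bound}
|\tr f(M)-S_Ng_f(\omega)|\le4L\|f\|.
\end{equation}

We record some well-known consequences, with proofs.

\begin{prop}\label{p.standard}
For every continuous real function $f$, the function $g_f$ is continuous and $\int f\,d\kappa=\int g_f\,d\mu$. Moreover, $\supp\kappa\subseteq\Sigma$, and $\sigma(J_\omega)\subseteq\Sigma$ for every $\omega\in\Omega$.
\end{prop}

\begin{proof}
For polynomials, continuity follows from \eqref{e.local}, and the identity follows from \eqref{e.dos}, \eqref{e.bound}, and Birkhoff's theorem. Both statements pass to uniform limits on $[-R,R]$.

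Now take $f=\dist(\cdot,\Sigma)$. Then $g_f=0$ almost everywhere, so $\int f\,d\kappa=0$ and $\supp\kappa\subseteq\Sigma$. As $\mu$ has full support, $g_f=0$ everywhere. For each $\omega$, the nonnegative operator $f(J_\omega)$ therefore has zero diagonal. Hence it vanishes, which means that $\sigma(J_\omega)\subseteq\Sigma$.
\end{proof}

\subsection{Closing Up an Orbit Segment}

The error in \eqref{e.bound} comes from the ends of the segment. If the two ends fit together, then the error for the ring tends to zero.

\begin{definition}
A sequence $(\omega_j,N_j)$ in $\Omega\times\{3,4,\dots\}$ is \emph{closing} if $N_j\to\infty$ and the sequences $\omega_j$ and $T^{N_j}\omega_j$ converge to the same point of $\Omega$.
\end{definition}

\begin{prop}\label{p.closing}
Let $(\omega_j,N_j)$ be closing, and write $M_j=J^\per_{\omega_j,N_j}$. Then, for every $f\in C^\infty(\bbR,\bbR)$,
\[
\Delta_j(f):=\tr f(M_j)-S_{N_j}g_f(\omega_j)\longrightarrow0 \qquad\text{as } j\to\infty.
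\]
\end{prop}

\begin{proof}
Let $\omega$ be the common limit. For $n\in\bbZ$, put $\omega_{j,n}=T^r\omega_j$, where $0\le r<N_j$ and $r\equiv n \pmod{N_j}$. The coefficients of $M_j$ at site $n$ are then $p(\omega_{j,n})$ and $q(\omega_{j,n})$. For fixed $n$ and large $j$, the point $\omega_{j,n}$ equals $T^n\omega_j$ if $n\ge0$ and $T^n(T^{N_j}\omega_j)$ if $n<0$. In both cases, $\omega_{j,n}\to T^n\omega$.

Suppose first that $f$ is a polynomial of degree at most $L$. Once $N_j>2L$, \eqref{e.bulk} gives
\[
\Delta_j(f)=\sum_{n=-L}^{L-1}\big[\langle\delta_n,f(M_j)\delta_n\rangle-g_f(\omega_{j,n})\big].
\]
Both terms in the bracket converge to $g_f(T^n\omega)$, the first by \eqref{e.local} and the second by continuity of $g_f$. Hence $\Delta_j(f)\to0$.

For smooth $f$, expand the smooth even function $\theta\mapsto f(R\cos\theta)$ in a Fourier series:
\[
f(R\cos\theta)=\sum_{L\ge0}c_L\cos L\theta, \qquad \sum_{L\ge0}L|c_L|<\infty.
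\]
Thus $f=\sum c_LP_L$ uniformly on $[-R,R]$, where the rescaled Chebyshev polynomial $P_L$ is defined by $P_L(R\cos\theta)=\cos L\theta$. It has degree $L$, and $\|P_L\|=1$. For each $j$, it follows that
\[
\Delta_j(f)=\sum_{L\ge0}c_L\Delta_j(P_L).
\]
The $L$th term tends to zero as $j\to\infty$, and by \eqref{e.bound} its modulus is at most $4L|c_L|$ for all $j$. Dominated convergence finishes the proof.
\end{proof}

\section{Proof of Main Theorem}\label{s.proof}

Fix $E\in\bbR\setminus\Sigma$. Since $\Sigma$ is closed, there is a smooth function $f:\bbR\to[0,1]$ that agrees with $\chi_{(-\infty,E]}$ on $\Sigma$. By Proposition~\ref{p.standard}, the function $g$ in Theorem~\ref{t.main} equals $g_f$. It is therefore continuous, and
\begin{equation}\label{e.mean}
\int g\,d\mu=\int f\,d\kappa=k(E).
\end{equation}
We first show that the sums of $g$ along a closing sequence approach the integers.

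\begin{prop}\label{p.integer}
If $(\omega_j,N_j)$ is closing, then $\dist(S_{N_j}g(\omega_j),\bbZ)\to0$.
\end{prop}

\begin{proof}
We use the notation of Proposition~\ref{p.closing}. The smooth function $w=f(1-f)$ vanishes on $\Sigma$, so $g_w=0$ and $\tr w(M_j)=\Delta_j(w)$. For $0\le t\le1$, we have $\dist(t,\bbZ)\le2t(1-t)$. Apply this with $t=f(\lambda)$ and sum over the eigenvalues $\lambda$ of $M_j$, counted with multiplicity, to get
\[
\dist(\tr f(M_j),\bbZ)\le2\tr w(M_j)=2\Delta_j(w).
\]
Hence $\dist(S_{N_j}g(\omega_j),\bbZ)\le|\Delta_j(f)|+2\Delta_j(w)$, which tends to zero by Proposition~\ref{p.closing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We begin by constructing $h$. Choose a point $\omega_\star$ whose forward orbit visits every nonempty open set infinitely often. Since $\supp\mu=\Omega$, almost every point has this property, by Birkhoff's theorem applied to a countable base. The points
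\[
z_n=\big(T^n\omega_\star,\ S_ng(\omega_\star)\bmod1\big)\in\Omega\times\bbT, \qquad n\ge0,
\]
form an orbit of the continuous map $F(\omega,y)=(T\omega,y+g(\omega))$. Let $\Gamma$ be the set of subsequential limits of $(z_n)$. Then $\Gamma$ is compact and $F(\Gamma)\subseteq\Gamma$. By the choice of $\omega_\star$ and the compactness of $\bbT$, there is a point of $\Gamma$ above every $\omega\in\Omega$.

This point is unique. Indeed, suppose that $z_{m_j}\to(\omega,y)$ and $z_{n_j}\to(\omega,y')$ with $m_j,n_j\to\infty$. After replacing $(n_j)$ by a subsequence, we may assume that $N_j:=n_j-m_j\ge j+3$. Then $(T^{m_j}\omega_\star,N_j)$ is closing, so Proposition~\ref{p.integer} gives, in $\bbT$,
\[
y'-y=\lim_{j\to\infty}\big[S_{n_j}g(\omega_\star)-S_{m_j}g(\omega_\star)\big]=\lim_{j\to\infty}S_{N_j}g(T^{m_j}\omega_\star)=0.
\]
Thus $\Gamma$ is the graph of a function $h:\Omega\to\bbT$. This function is continuous because its graph is compact, and the inclusion $F(\Gamma)\subseteq\Gamma$ is exactly \eqref{e.cob}.

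Now set
\[
\phi([\omega,t])=h(\omega)+t\,g(\omega)\pmod1, \qquad \omega\in\Omega,\quad 0\le t\le1.
\]
By \eqref{e.cob}, the values at $(\omega,1)$ and $(T\omega,0)$ agree, so $\phi\in C(X,\bbT)$. As the flow moves from $[\omega,0]$ to $[T\omega,0]$, a lift of $\phi$ changes linearly by $g(\omega)$. For $x=[\omega,s]$, we therefore have
\[
\widetilde\phi_x(t)=S_{\lfloor t\rfloor}g(\omega)+O(1) \qquad\text{as } t\to\infty.
\]
By \eqref{e.schwartzman}, Birkhoff's theorem, and \eqref{e.mean}, it follows that $\frF_\nu([\phi])=\int g\,d\mu=k(E)$. Since $0\le k(E)\le1$, this proves \eqref{e.main}.
\end{proof}

\begin{remark}
(a) The coefficients enter only through the polynomial expression \eqref{e.local} and the bound $R$. We never divide by $p$ or consider its argument, which is why its zeros and phases need no separate treatment.

(b) The map $T$ need not have periodic points, since it is the matrix that we close up and not the orbit. We also do not need to know beforehand that $M_j$ has a spectral gap at $E$.
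\end{remark}

\section{Gap Labelling for Block Jacobi Matrices}

The preceding argument does not use commutativity of the coefficients, so only the normalization changes in the block case.

\begin{proof}[Proof of Theorem~\ref{t.block}]
In Sections~\ref{s.prelim} and \ref{s.proof}, replace each diagonal entry $\langle\delta_n,B\delta_n\rangle$ of an operator $B$ by the trace of its $m\times m$ diagonal block at site $n$, and use operator norms in the choice of $R$. The expansion into walks still gives \eqref{e.local} and \eqref{e.bulk}. The bound on $|g_f|$ and the right-hand side of \eqref{e.bound} gain a factor $m$, and the identity in Proposition~\ref{p.standard} becomes $\int g_f\,d\mu=m\int f\,d\kappa$. A nonnegative operator whose diagonal blocks have trace zero vanishes, so the rest of that proposition is unchanged. With these constants, the proofs of Propositions~\ref{p.closing} and \ref{p.integer} and the constructions of $h$ and $\phi$ apply as written. They give $\frF_\nu([\phi])=\int g\,d\mu=m\,k(E)$.
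\end{proof}

\begin{remark}
The method does depend on the lattice being one-dimensional. The number of sites within distance $L$ of the ends of a segment is bounded independently of its length, and this is what makes \eqref{e.bound} uniform in $N$. The corresponding statement fails for boxes in $\bbZ^d$ with $d\ge2$.
\end{remark}

\end{document}
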